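\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Sh}{\mathscr{S}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bO}{\bar{\Omega}}
\newcommand{\bbO}{\bar{\bar{\Omega}}}
\newcommand{\gn}{g^{(\Lambda^n 1)}}
\newcommand{\tV}{\widetilde{V}}
\allowdisplaybreaks

\title[Holomorphic 1-forms and the complex Plateau problem]{HOLOMORPHIC 1-FORMS AND INTERIOR REGULARITY FOR THE COMPLEX PLATEAU PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

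\begin{abstract}
Let $X$ be a compact connected strongly pseudoconvex $CR$ manifold of real dimension $2n-1$ in $\C^N$. For $n=2$, Du and Yau proved that the Harvey--Lawson filling of $X$ has smooth normalization exactly when $g^{(1,1)}(X)=0$, provided that $X$ is Calabi--Yau and $H^2_h(X)=0$. We give a criterion that contains theirs and needs neither hypothesis. For $n\ge3$ we show that the normalization is smooth exactly when $\gn(X)$ and $H^{0,1}_{KR}(X)$ vanish, with no Calabi--Yau assumption. Yau's conjecture that $\gn>0$ at every isolated normal singularity is shown to be false in each dimension $n\ge2$. It holds for surfaces of irregularity at most $1$, and for $n\ge3$ when the link has first Betti number at most $1$. Both bounds are sharp.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The complex Plateau problem is to recognize the boundaries of complex submanifolds of $\C^N$. Throughout this paper, $X$ is a compact connected strongly pseudoconvex $CR$ manifold of real dimension $2n-1$, $n\ge2$, lying in the boundary of a bounded strongly pseudoconvex domain $D\subset\C^N$. The existence of a possibly singular solution is due to Harvey and Lawson.

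\vspace{.3cm}\textbf{Theorem} (Harvey--Lawson \cite{HL1,HL2}) \emph{$X$ bounds a unique complex variety $V\subset D$. This variety has boundary regularity and finitely many singular points.}

\vspace{.3cm}
The $CR$ structure of $X$ determines the normalization $\tV$ of $V$, so the problem that remains is to read the smoothness of $\tV$ from $X$. Yau \cite{Ya} did this for $n\ge3$ and $N=n+1$ by means of the Kohn--Rossi groups $H^{p,q}_{KR}(X)$. For $n=2$, Luk and Yau \cite{LY} brought in the holomorphic De Rham groups $H^k_h(X)$, and Du and Yau \cite{DY} then considered
\[
g^{(1,1)}(X)=\dim\Sh^2(X)/\langle\Sh^1(X)\wedge\Sh^1(X)\rangle .
\]
Here $\Sh^p(X)$ is the space of holomorphic $p$-forms on $X$, and brackets denote the span over $\Sh^0(X)$. Their theorem says that \emph{if $X$ is Calabi--Yau and $H^2_h(X)=0$, then $\tV$ is smooth if and only if $g^{(1,1)}(X)=0$.} Du, Gao and Yau \cite{DGY} extended the invariant to all dimensions as
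\[
\gn(X)=\dim\Sh^n(X)/\langle\Lambda^n\Sh^1(X)\rangle .
\]
It is a sum of local invariants $\gn$ of the singular points of $\tV$. The following conjecture, due to Yau for $n=2$ (see \cite{DG1}) and stated for all $n$ in \cite{Du}, would make its vanishing a criterion for smoothness in general.

\vspace{.3cm}\textbf{Conjecture} \emph{Every isolated normal singularity of dimension $n\ge2$ has $\gn\ge1$.}

\vspace{.3cm}
For surfaces, this was proved for singularities with $\C^*$-action \cite{DY} and for rational and minimally elliptic singularities \cite{DG1,DG2}. After the partial results of \cite{DGY,Du}, de Fernex \cite{dF} proved it for complete intersection surfaces and for Gorenstein singularities with $n\ge3$. He thus obtained the criterion for $N=n+1$, and for Calabi--Yau $X$ with $n\ge3$. His method is a reduction to the Lipman--Zariski conjecture, and it needs an invertible canonical sheaf. A recent preprint of OpenAI \cite{OA} presents a singular normal surface with free tangent sheaf. Such a surface has $g^{(1,1)}=0$, so that construction contradicts the conjecture for $n=2$ and shows that the hypothesis $H^2_h(X)=0$ cannot be dropped. The example is Gorenstein with $p_g\ge33$. It leaves open the role of the Calabi--Yau hypothesis and the case $n\ge3$, and none of our proofs depends on it.

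In this paper we give criteria valid for every $X$, and we decide the conjecture in every dimension. For $n=2$ it is enough to require one of the two 1-forms to be exact. Put
\[
e^{(1,1)}(X)=\dim\Sh^2(X)/\langle d\Sh^0(X)\wedge\Sh^1(X)\rangle .
\]

\vspace{.3cm}\textbf{Theorem A} \emph{Let $\dim X=3$. Then $\tV$ has at most $e^{(1,1)}(X)$ singular points, and $\tV$ is smooth if and only if $e^{(1,1)}(X)=0$.}

\vspace{.3cm}
Under the hypotheses of Du and Yau one has $e^{(1,1)}(X)=g^{(1,1)}(X)$, so Theorem A contains their theorem. The next result contains de Fernex's theorem for $n\ge3$. Both reductions are explained in Remark \ref{earlier}.

\vspace{.3cm}\textbf{Theorem B} \emph{Let $\dim X=2n-1\ge5$. Then $\tV$ has at most $\gn(X)+\dim H^{0,1}_{KR}(X)$ singular points, and the following are equivalent:
\begin{enumerate}
\item $\tV$ is smooth;
\item $\gn(X)=0$ and $H^{0,1}_{KR}(X)=0$;
\item $\Sh^n(X)=\langle\Lambda^n d\Sh^0(X)\rangle$.
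\end{enumerate}}

\vspace{.3cm}
The last two theorems show that the original invariant does not suffice by itself.

\vspace{.3cm}\textbf{Theorem C} \emph{An isolated normal singularity of dimension $n$ has $\gn\ge1$ in each of the following cases:
\begin{enumerate}
\item $n=2$ and the irregularity satisfies $q\le1$;
\item $n\ge3$ and the first Betti number of the link satisfies $b_1\le1$.
\end{enumerate}
On the other hand, $\gn=0$ for a surface singularity with $p_g=q=2$, and, for each $n\ge3$, for a singularity with $b_1=2$.}

\vspace{.3cm}\textbf{Theorem D} \emph{There is a $3$-dimensional $X$ with $H^1_h(X)=H^2_h(X)=0$ and $g^{(1,1)}(X)=0$ for which $V$ is normal and singular. So the Calabi--Yau hypothesis cannot be removed from the theorem of Du and Yau.}

\vspace{.3cm}
Section 2 collects the known results that we use. In Section 3 we localize the invariants and prove their positivity. Section 4 contains the examples, and in Section 5 we deduce the four theorems.

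\section{\textbf{Preliminaries}}

We follow Tanaka \cite{Ta}. If $S$ is the $CR$ structure of $X$, then $\widehat T(X)=\C T(X)/\bar S$ is a holomorphic vector bundle on $X$. The space $\Sh^p(X)$ consists of the smooth holomorphic sections of $\wedge^p\widehat T(X)^*$, and $H^{p,q}_{KR}(X)$ is the $q$-th cohomology of the tangential Cauchy--Riemann complex of this bundle. The groups $H^k_h(X)$ are the cohomology groups of $(\Sh^\bullet(X),d)$. One calls $X$ Calabi--Yau if $\Sh^n(X)$ has a nowhere vanishing element.

The following facts relate $X$ to $\tV$. The points $p$ run over the singular set of $\tV$.

\begin{enumerate}
\item[(P1)] $\Sh^k(X)$ is the space of holomorphic $k$-forms on $\tV_{reg}$ that are smooth up to $X$ (\cite{KR}; see also \cite[Lemma 3.9]{DY}).
\item[(P2)] For $n\ge3$, $\dim H^{0,1}_{KR}(X)=\sum_p\dim H^2_{\{p\}}(\tV,\OO)$ \cite{Ya}.
\item[(P3)] For $1\le k\le n$, $H^k_h(X)$ is the $k$-th cohomology of $\Gamma(\tV_{reg},\Omega^\bullet)$ \cite{LY}.
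\item[(P4)] The complex structure extends across $X$ \cite{Oh,Ca}. Hence $\tV$ is a relatively compact domain in a normal Stein space $V'$ with the same singular points.
\item[(P5)] Let $M$ be a relatively compact domain with smooth strongly pseudoconvex boundary in a complex manifold. Let $\psi$ be a $(0,1)$-form with values in a holomorphic vector bundle. If $\psi$ is smooth on $\overline M$ and $\bar\partial$-exact on $M$, then $\psi=\bar\partial u$ with $u$ smooth on $\overline M$ \cite{KR,FK}.
\end{enumerate}

We also fix local notation. Let $(V,0)$ be a normal germ of dimension $n\ge2$, smooth away from $0$, with local ring $(R,\m)$. A \emph{good resolution} $\pi:(M,A)\to(V,0)$ is a projective resolution, biholomorphic over $V\setminus0$, for which $A=\pi^{-1}(0)=\bigcup A_i$ is a divisor with simple normal crossings. We give $A$ its reduced structure and regard $M$ as a germ along $A$. Put
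\[
\bO^p=\Gamma(M,\Omega^p_M),\qquad \bbO^p=\Gamma(M\setminus A,\Omega^p_M).
\]
These are finite $R$-modules \cite{Si}. So $\bbO^p/\bO^p$ has finite length, and the elements of $\bbO^p$ are meromorphic along $A$. The geometric genus and the irregularity are
\[
p_g=\dim\bbO^n/\bO^n,\qquad q=\dim\bbO^{n-1}/\bO^{n-1}.
\]

\begin{enumerate}
\item[(P6)] If $n\ge3$, then $\bO^1=\bbO^1$ \cite[Theorem 1.3]{SS}.
\item[(P7)] If a line bundle $L$ has nonnegative degree on all curves in $A$, then $H^i(M,K_M\otimes L)=0$ for $i>0$ (relative Kawamata--Viehweg vanishing, see \cite{Na}).
\item[(P8)] Let $\F$ be a coherent sheaf on a proper modification of $(V,0)$, with a filtration by coherent subsheaves that is equivalent to the $\m$-adic one. If $H^i$ vanishes on all graded pieces, then $H^i(\F)=0$. The same holds for each isotypic part under a finite group. This follows from Grauert's theorem on formal functions \cite{Gr1}.
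\end{enumerate}

\section{\textbf{Positivity of the local invariants}}

\begin{definition}
For a germ $(V,0)$ as above, with brackets denoting the span over $R$, let
\[
\gn=\dim\bbO^n/\langle\Lambda^n\bbO^1\rangle,\qquad
e^{(n)}=\dim\bbO^n/\langle\Lambda^n dR\rangle .
\]
If $n=2$, let $g^{(1,1)}=g^{(\Lambda^21)}$ and $e^{(1,1)}=\dim\bbO^2/\langle dR\wedge\bbO^1\rangle$. We also put $e^{(n)}(X)=\dim\Sh^n(X)/\langle\Lambda^nd\Sh^0(X)\rangle$.
\end{definition}

The local numbers are finite, and they vanish at a smooth point. For $\gn$ the next lemma is in \cite{DY,DGY}.

\begin{lemma}\label{local}
Each of $\gn(X)$, $e^{(n)}(X)$ and $e^{(1,1)}(X)$ is the sum of the corresponding local invariants of the singular points of $\tV$.
\end{lemma}

\begin{proof}
Let $\omega$ be the sheaf on $V'$ of $n$-forms holomorphic on the regular locus. Let $\mathscr N\subset\omega$ be the coherent subsheaf generated by the products in question. By Cartan's theorems, $\mathscr N$ is generated near $\tV\cup X$ by finitely many such products $\eta_1,\dots,\eta_r$ whose factors are defined on $V'$. For the same reason the map
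\[
\Sh^n(X)\longrightarrow\bigoplus_p(\omega/\mathscr N)_p
\]
is onto. Its kernel contains the submodule that defines the $CR$ invariant. So it suffices to show that every $\eta$ in the kernel lies in $\sum\Sh^0(X)\eta_j$.

By Cartan's Theorem B, $\eta=\sum a_j\eta_j$ with $a=(a_j)$ holomorphic on $\tV$. Take a resolution of $V'$ on which $\mathscr N$ generates a line bundle $\mathscr L$, and let $M$ be the preimage of $\tV$. Near $\overline M$ the $\eta_j$ define a surjection $\OO^r\to\mathscr L$, whose kernel is a vector bundle $\mathscr K$. Lift $\eta$ to an $r$-tuple $c$ of smooth functions on $\overline M$. The $\mathscr K$-valued form $\bar\partial c=\bar\partial(c-a)$ is exact on $M$. By (P5) it equals $\bar\partial u$ for a smooth section $u$ of $\mathscr K$ on $\overline M$. Then $c-u\in\Sh^0(X)^r$ lifts $\eta$.
\end{proof}

From now on $(V,0)$ is a germ and $(M,A)$ is a good resolution.

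\begin{lemma}\label{poincare}
Let $Z\ge A$ be a divisor supported on $A$. The complex $\Omega^\bullet_M(\log A)(-Z)$ is exact at every point of $A$. In particular, if a function germ $f$ vanishes on $A$ and $df\in\Omega^1_M(\log A)(-Z)$, then $f\in\OO(-Z)$.
\end{lemma}

\begin{proof}
Take coordinates adapted to $A$ in which $x_1=0$ is a component, and let $\xi=x_1\partial/\partial x_1$. In the standard basis of logarithmic forms, the Lie derivative $L_\xi$ multiplies each monomial by its exponent in $x_1$. This exponent is at least $1$, so $L_\xi$ is bijective on the stalk of the complex. Hence $L_\xi^{-1}i_\xi$ is a contracting homotopy.
\end{proof}

Put
\[
\Omega_+=\Gamma(M,\Omega^1_M(\log A)(-A)).
\]
This is the module of holomorphic 1-forms on $M$ whose pull-back to every $A_i$ is zero. It contains $dR$. The following theorem is the main local result.

\begin{theorem}\label{key}
If $\langle\Lambda^n\Omega_+\rangle=\bbO^n$, then $V$ is smooth at $0$.
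\end{theorem}

The vanishing order of products of such forms was used in \cite{DGY,Du}, together with bounds for minimal discrepancies. Here we integrate the forms instead, on a thickening of $A$. The last step is a local form of the characterization of projective space in \cite{KO,Fu}, and it uses a Koszul complex as in the algebraic proof of Skoda's theorem \cite[\S9.6]{Lz}.

\begin{proof}
We keep the module $\Omega_+$ fixed and allow further blowing-ups of $M$. Call a pair $(M,Z)$ \emph{admissible} if $Z\ge A$ is supported on $A$ and
\[
\Omega_+\subset\Gamma(M,\Omega^1_M(\log A)(-Z)).
\]
The initial pair $(M,A)$ is admissible. Since $d\m\subset\Omega_+$, Lemma \ref{poincare} gives, for every admissible pair,
\begin{equation}\label{maximal}
\Gamma(M,\OO(-Z))=\m .
\end{equation}

\emph{Step 1. If $(M,Z)$ is admissible and $\alpha\in\Omega_+$, then $d\alpha$ is a section of $\Omega^2_M(\log A)(-2Z)$.}

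Fix a component $A_i$. Choose $\alpha_1,\dots,\alpha_n\in\Omega_+$ so that $\eta=\alpha_1\wedge\dots\wedge\alpha_n$ has the least possible order along $A_i$. By hypothesis, no element of $\bbO^n$ has smaller order. Write $d\alpha=\sum_{j<k}c_{jk}\,\alpha_j\wedge\alpha_k$ with meromorphic coefficients. Then
\[
c_{jk}\,\eta=\pm\, d\alpha\wedge\bigwedge_{l\ne j,k}\alpha_l\in\bbO^n ,
\]
so $c_{jk}$ has no pole along $A_i$. The claim therefore holds at a general point of each $A_i$. It holds everywhere because the sheaf is locally free.

By Step 1 and Lemma \ref{poincare}, near each point of $A$ we can write
\begin{equation}\label{primitive}
\alpha=df_\alpha+\beta,\qquad f_\alpha\in\OO(-Z),\quad\beta\in\Omega^1_M(\log A)(-2Z),
\end{equation}
and $f_\alpha$ is unique modulo $\OO(-2Z)$. So the $f_\alpha$ glue to a global section $\bar f_\alpha$ of $\OO(-Z)|_Z$. We call a common zero of all the $\bar f_\alpha$ a \emph{base point} of $(M,Z)$.

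\emph{Step 2. Some admissible pair has no base point.}

Let $(M,Z)$ be admissible. Let $\mathfrak b$ be the coherent ideal generated by $\OO(-2Z)$ and the local functions $f_\alpha$. Choose a good resolution $(M',A')$ with a map $\mu:M'\to M$ such that $\mathfrak b\OO_{M'}=\OO(-Z')$. Then $\mu^*Z\le Z'\le2\mu^*Z$. Logarithmic forms pull back to logarithmic forms, so \eqref{primitive} shows that $(M',Z')$ is admissible. By Lemma \ref{poincare}, its local functions satisfy
\[
f'_\alpha\equiv\mu^*f_\alpha\pmod{\OO(-2\mu^*Z)} .
\]
Hence $\OO(-Z')$ is generated by the $f'_\alpha$ together with $\OO(-2\mu^*Z)$.

Let $p'$ be a base point of $(M',Z')$. No $f'_\alpha$ generates the principal ideal $\OO(-Z')$ at $p'$, so $Z'=2\mu^*Z$ near $p'$. Also $\mu(p')$ is a base point of $(M,Z)$, since otherwise $Z'=\mu^*Z$ near $p'$.

Now start from the initial pair $(M_0,A_0)$ and repeat the construction. Near a base point of the $k$-th pair $(M_k,Z_k)$, the divisor $Z_k$ is $2^k$ times the pull-back of $A_0$. Fix $l$ with $\OO(-lA_0)\subset\m\OO_{M_0}$. By \eqref{maximal} we have $\m\OO_{M_k}\subset\OO(-Z_k)$, so $2^k\le l$. Thus there is no base point for large $k$.

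\emph{Step 3. Vanishing of cohomology.}

Fix an admissible pair without base point and put $L=\OO(-Z)$. Then $L|_Z$ is globally generated, so (P7) applies to $L^j$ for all $j\ge0$. The hypothesis gives
\[
\bbO^n\subset\Gamma(M,K_M(A-nZ))\subset\Gamma(M,K_M\otimes L^{n-1})\subset\Gamma(M,K_M\otimes L^{n-2})\subset\bbO^n,
\]
so these modules are equal. The projective scheme $Z$ is Gorenstein of dimension $n-1$, and there are exact sequences
\[
0\longrightarrow K_M\otimes L^j\longrightarrow K_M\otimes L^{j-1}\longrightarrow\omega_Z\otimes L^j\longrightarrow0 .
\]
They give $H^i(Z,\omega_Z\otimes L^j)=0$ for $i,j\ge1$, and $H^0(Z,\omega_Z\otimes L^{n-1})=0$. By Serre duality,
\[
H^i(Z,L^{-i})=0\qquad\text{for all }i\ge1 .
\]

Choose sections $u_1,\dots,u_n$ of $L|_Z$ without common zero. Their Koszul complex resolves $L^k|_Z$ by sums of copies of $L^{k-r}|_Z$, $1\le r\le n$. So $H^i(Z,L^k)$ vanishes if $H^{i+r-1}(Z,L^{k-r})$ vanishes for all these $r$. Induction on $i+k$ gives $H^i(Z,L^k)=0$ for $i\ge1$ and $i+k\ge0$. By (P8),
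\begin{equation}\label{regular}
H^i(M,L^k)=0\qquad\text{for }i\ge1,\ i+k\ge0 .
\end{equation}

\emph{Step 4. Conclusion.}

As $H^1(M,L^2)=0$, the $u_j$ lift to $f_1,\dots,f_n\in\Gamma(M,L)=\m$. These generate $L$ along $A$, so the Koszul complex
\[
0\longrightarrow L^{1-n}\longrightarrow\cdots\longrightarrow(L^{-1})^{\binom n2}\longrightarrow\OO_M^n\longrightarrow L\longrightarrow0
\]
is exact. By \eqref{regular}, its last map is onto on global sections. Hence $\m=(f_1,\dots,f_n)$, and $R$ is regular.
\end{proof}

\begin{lemma}\label{betti}
If $b_1(A)\le1$, then $\bO^1=\Omega_+$. This is the case if the link has $b_1\le1$, if $n=2$ and $p_g=0$, or if $n\ge3$ and $H^2_{\{0\}}(V,\OO)=0$.
\end{lemma}

\begin{proof}
Let $\alpha\in\bO^1$. Its pull-backs $\alpha_i$ to the projective manifolds $A_i$ are closed, and they agree on the intersections. So they have continuous local primitives on $A$, unique up to constants. These define a class in $H^1(A,\C)$ that restricts to $[\alpha_i]$ on $A_i$. If some $\alpha_i\ne0$, this class and its conjugate are independent, and $b_1(A)\ge2$. This proves the first assertion.

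The group $H^1(A,\C)=H^1(M,\C)$ injects into $H^1(M\setminus A,\C)$, which settles the first case. In the other two cases $H^1(M,\OO)=0$. For $n=2$ its dimension is $p_g$ \cite{La}. For $n\ge3$ it injects into $H^1(M\setminus A,\OO)=H^2_{\{0\}}(V,\OO)$, because $H^1_A(M,\OO)$ is dual to $H^{n-1}(M,K_M)=0$. Units of $R$ have logarithms, so the exponential sequence gives $H^1(A,\mathbb Z)=0$.
\end{proof}

\begin{theorem}\label{higher}
Let $0$ be a singular point and $n\ge3$. Then $e^{(n)}\ge1$. If the link has $b_1\le1$, or if $H^2_{\{0\}}(V,\OO)=0$, then $\gn\ge1$.
\end{theorem}

\begin{proof}
We always have $dR\subset\Omega_+$. Under either extra hypothesis, $\bbO^1=\bO^1=\Omega_+$ by (P6) and Lemma \ref{betti}. Now apply Theorem \ref{key}.
\end{proof}

At a Cohen--Macaulay point, $e^{(n)}\ge1$ also follows from the classical description of $\Omega^n_V\to\bbO^n$ by a trace map (cf.\ \cite{KW}).

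On a surface, 1-forms may have poles along $A$. We handle them by comparing pole orders, following ideas of \cite{SS,Wa,DY}.

\begin{theorem}\label{surface}
Let $0$ be a singular point and $n=2$. Then $\langle\bO^1\wedge\bbO^1\rangle\ne\bbO^2$. In particular $e^{(1,1)}\ge1$, and $g^{(1,1)}\ge1$ if $q\le1$.
\end{theorem}

\begin{proof}
Suppose first that $q=0$. If equality held, every 2-form would be holomorphic on $M$, so $p_g=0$. Then $\bbO^1=\Omega_+$ by Lemma \ref{betti}, and this contradicts Theorem \ref{key}.

Suppose that $q>0$. A global logarithmic 1-form has constant residues $c_i$ along the $A_i$, and $\sum c_i\,c_1(A_i)=0$ in $H^1(M,\Omega^1_M)$. The intersection matrix is negative definite, so all $c_i$ vanish and the form is holomorphic. Hence the least effective divisor $P$ with $\bbO^1\subset\Gamma(M,\Omega^1_M(\log A)(P))$ is nonzero. Since $P^2<0$, some $A_i$ has multiplicity $k\ge1$ in $P$ and satisfies $P\cdot A_i<0$.

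The residue along $A_i$ of a section of $\Omega^1_M(\log A)(P)$ lies in $H^0(A_i,\OO(P))=0$. So, near a general point of $A_i=\{t=0\}$, every element of $\bbO^1$ has the form
\[
t^{-k}(a\,dx+b\,dt),\qquad a,b\text{ holomorphic}.
\]
All elements of $\langle\bO^1\wedge\bbO^1\rangle$ therefore have pole order at most $k$ along $A_i$. By the minimality of $P$, some $\gamma\in\bbO^1$ has $a|_{t=0}\ne0$. Then $d\gamma$ has pole order $k+1$, which proves the first assertion.

Finally, $dR\subset\bO^1$. If $q\le1$, then $\bbO^1=\bO^1+\C\gamma$ for some $\gamma$, and so $\langle\bbO^1\wedge\bbO^1\rangle=\langle\bO^1\wedge\bbO^1\rangle$.
\end{proof}

\section{\textbf{Singularities with vanishing invariant}}

We begin with $n\ge3$, where a cone will do.

\begin{theorem}\label{cone}
Let $E\subset\PP^2$ be a smooth cubic and let $n\ge3$. The affine cone $V$ over the Segre embedding of $E\times\PP^{n-2}$ has an isolated normal singularity with $\gn=0$. Its link has $b_1=2$.
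\end{theorem}

\begin{proof}
Put $H=\OO_E(1)$. The cubic is projectively normal, so $V$ is normal, with graded ring $\bigoplus_kH^0(H^k)\otimes\mathrm{Sym}^k\C^{n-1}$. The vertex is singular because $V$ is not a linear space. The punctured cone is the complement of the zero section in the total space $W$ of $(H^{-1})^{\oplus(n-1)}$. So the link is an $S^{2n-3}$-bundle over $E$, and $b_1=2$.

The zero section has codimension $n-1\ge2$, so all forms on $V\setminus0$ extend to $W$. As $K_E$ is trivial, the graded module of $n$-forms is
\[
\bigoplus_{k\ge0}H^0(H^{n-1+k})\otimes\mathrm{Sym}^k\C^{n-1}.
\]
By projective normality, it is generated by the products $s_1\cdots s_{n-1}$, with $s_j\in H^0(H)$, in the summand $k=0$. Let $\ell_j$ be the linear function defined by $s_j$ on the $j$-th summand of $W$, and let $\theta$ be a nonzero holomorphic 1-form on $E$. Then $s_1\cdots s_{n-1}$ is the form $\theta\wedge d\ell_1\wedge\dots\wedge d\ell_{n-1}$.
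\end{proof}

These cones have $p_g=0$, in agreement with \cite{DGY}, but they are not Cohen--Macaulay.

\begin{theorem}\label{example}
There is a normal surface singularity $(V,0)$ with
\[
g^{(1,1)}=0,\qquad p_g=q=2,\qquad\bbO^2=d\bbO^1,
\]
whose link is a rational homology sphere.
\end{theorem}

The proof takes the rest of this section. By \cite{DY}, such a singularity cannot be quasi-homogeneous. We alter the gluing of a neighborhood of a negative curve, construct finitely many terms of two 1-forms, and lift them by (P8). This general scheme is also that of \cite{OA}, where the curve has genus $21$ and one constructs a frame of vector fields. Our curve is rational, and the calculation is explicit.

\subsection*{The surface}
Let $c$ be a root of $5(c+1)(c-2)=8$, and put
\[
\nu=-2-\tfrac58(1+c),\qquad a=5+3\nu,\qquad b=-\tfrac12(3+\nu).
\]
Since $c$ is irrational, $a\ne0$ and $c\ne-1$. Substitution gives
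\begin{gather}
a-2=3(1+\nu)=2\nu-2b,\label{id1}\\
\nu-2c=-\tfrac{21}8(1+c),\qquad 2b-\nu+c(2+\nu)=0.\label{id2}
\end{gather}

Consider the quotients
\begin{align*}
Y_0&=\{(x,y,w):y^8=x^3-1,\ |x|<3\}/\mu_8,&\epsilon\cdot(x,y,w)&=(x,\epsilon y,\epsilon^3w),\\
Y_\infty&=\{(z,\tau):|z|^3<\tfrac12\}/\mu_3,&\epsilon\cdot(z,\tau)&=(\epsilon z,\epsilon^2\tau),
\end{align*}
and the invariant functions
\[
t=y^5w,\qquad\sigma=t/x,\qquad u=\tau/z^2 .
\]
Glue $Y_0$ to $Y_\infty$ near the annulus $\{2<|x|<3,\ \sigma=0\}$ by
\begin{equation}\label{glue}
z^3=x^{-1}\exp(3\sigma+3b\sigma^2),\qquad u=\sigma\exp(\nu\sigma).
\end{equation}
We obtain a germ of normal surface $Y$ along the curve $C=\{w=0\}\cup\{\tau=0\}\cong\PP^1$. It has four cyclic quotient singularities, all on $C$.

Sheaves such as $\Omega^p(kC)$ and $\Omega^p(\log C)$ will mean the invariant parts of the usual sheaves on the two smooth covers. Taking invariants is exact. The sections of $\Omega^p$ are exactly the forms that are holomorphic on a resolution of $Y$ \cite{St}. Put $\F^p_k=\Omega^p(\log C)(-kC)$ and
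\[
L_k=\F^0_k/\F^0_{k+1},\qquad K_k=\F^2_k/\F^2_{k+1}.
\]
These are line bundles on $\PP^1$, and multiplication gives $L_{-k}\otimes K_k\cong K_0\cong K_{\PP^1}$. The residue gives exact sequences
\[
0\longrightarrow K_k\longrightarrow\F^1_k/\F^1_{k+1}\longrightarrow L_k\longrightarrow0 .
\]

A section of $L_k$ is of the form $t^kh(x)$. Here $h$ may have poles of order at most $5k/8$ at the three roots of $x^3-1$, and it has degree at most $-5k/3$ at infinity. Thus
\[
\deg L_k=3\lfloor5k/8\rfloor+\lfloor-5k/3\rfloor .
\]
In particular $\deg L_{24}=5$, so $C^2=-5/24<0$. By Grauert's criterion \cite{Gr2}, $C$ contracts to a normal singular point $(V,0)$. Its resolution graph is a tree of rational curves: a central $(-2)$-curve with three chains $(-3,-3)$ and one chain $(-2,-2)$. So the link is a rational homology sphere.

For $k=0,\dots,6$ the degrees of $L_k$ are $0,-2,-1,-2,-1,0,-1$. They are at least $(5k-79)/24>-2$ for $k\ge7$, and they are negative for $k<0$. With Serre duality we get:
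\begin{enumerate}
\item[(a)] For $k\ge0$, $H^1(L_k)=0$ unless $k=1$ or $3$. For $k\ge1$, $H^1(K_k)=0$.
\item[(b)] For $k\le0$, $H^0(K_k)=0$ unless $k=-1$ or $-3$. These two spaces are spanned by $dx/t$ and $(x^3-1)dx/t^3$, and they are dual to $H^1(L_1)$ and $H^1(L_3)$.
\end{enumerate}

The group $G$ of cube roots of unity acts on $Y_0$ by $(x,y,w)\mapsto(\varepsilon x,y,\varepsilon w)$. This action fixes $\sigma$, so by \eqref{glue} it extends to $Y$. Let $\chi$ be the character of the function $x$. By (b), $G$ acts trivially on $H^1(K_0)$ and $H^1(L_1)$, and by $\chi^{-1}$ on $H^1(L_3)$.

The graded pieces of $\Omega^1(\log C)$ are built from the $K_k$ and $L_k$ with $k\ge0$. Those of $\Omega^1(-C)$ are built from the $K_k$ with $k\ge1$ and the $L_k$ with $k\ge2$. So (P8) gives
\begin{equation}\label{vanish}
H^1(Y,\Omega^1(\log C))^\chi=0,\qquad H^1(Y,\Omega^1(-C))^G=0 .
\end{equation}

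\subsection*{Two meromorphic 1-forms}

\begin{lemma}\label{forms}
There are $\gamma_1\in\Gamma(Y,\Omega^1(3C))$ and $\gamma_2\in\Gamma(Y,\Omega^1(C))$ such that
\begin{align*}
w^3\gamma_1&\equiv-\tfrac13\,y^{-7}dx&&\bmod (w)&&\text{on }Y_0,\\
\tau^3\gamma_1&\equiv(z^2+a\tau)\,dz-z\,d\tau&&\bmod(z^3,\tau^2)&&\text{on }Y_\infty,\\
\tau\gamma_2&\equiv z\,dz+c\,d\tau&&\bmod(\tau)&&\text{on }Y_\infty .
\end{align*}
\end{lemma}

\begin{proof}
Note that $y^{-7}dx$ is holomorphic and nowhere zero on the curve $y^8=x^3-1$. Put $\zeta=dx/(3x)$. On the overlap,
\[
\frac{dz}z=-\zeta+(1+2b\sigma)\,d\sigma,\qquad
\frac{du}u=\frac{d\sigma}\sigma+\nu\,d\sigma,\qquad
\frac{d\tau}\tau=2\frac{dz}z+\frac{du}u .
\]
We first dispose of some error terms.

\smallskip
$(*)$ \emph{Let $h(x)$ be holomorphic for $|x|>1$ and $O(x^{-2})$ at infinity, and let $k\ge0$. Then $h\sigma^{-k}\zeta$ is congruent modulo $\Omega^1(-C)$ to a section of $z^3\Omega^1(kC)$ over $Y_\infty$.}
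\smallskip

Indeed, by \eqref{glue} this form expands as $\sum_{j\ge-k}u^j(h_j\,dz/z+\tilde h_j\,du)$. The coefficients $h_j,\tilde h_j$ are holomorphic functions of $z^3$ on $|z|<1$, divisible by $z^6$. Discard the terms with $j\ge1$. The others have the stated form, since $u^j=\tau^jz^{-2j}$ and $z^6du=z^4d\tau-2z^3\tau\,dz$. This truncation commutes with $G$.

\emph{Construction of $\gamma_1$.} On $Y_\infty$ put
\[
\alpha_1=\frac{(z^2+a\tau)\,dz-z\,d\tau}{\tau^3}
=z^{-3}u^{-3}\Big[\big(1+(a-2)u\big)\frac{dz}z-du\Big].
\]
The factor $z^{-3}u^{-3}$ equals $x\sigma^{-3}\big(1-3(1+\nu)\sigma+O(\sigma^2)\big)$. Inside the bracket, the coefficient of $\zeta$ is $-1-(a-2)\sigma+O(\sigma^2)$, and that of $d\sigma$ is $(a-2+2b-2\nu)\sigma+O(\sigma^2)$. By \eqref{id1}, there is a constant $\kappa$ with
\[
\alpha_1\equiv-x\sigma^{-3}\zeta-\kappa\,x\sigma^{-1}\zeta\pmod{\Omega^1(\log C)} .
\]
Equivalently,
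\[
\alpha_1+x^{-2}\sigma^{-3}\zeta\equiv-\frac{(x^3-1)\,dx}{3t^3}-\frac{\kappa x\,dx}{3t}
=-\frac13\Big(\frac1{w^3}+\frac{\kappa xy^2}{w}\Big)\frac{dx}{y^7}.
\]
The right side is a section of $\Omega^1(3C)$ over $Y_0$. By $(*)$, the left side extends to $Y_\infty$ modulo $\Omega^1(-C)$. We thus have a global section of $\Omega^1(3C)/\Omega^1(\log C)$, with character $\chi$. By \eqref{vanish} it lifts to a form $\gamma_1$, which satisfies the first two congruences.

\emph{Construction of $\gamma_2$.} On $Y_\infty$ put
\[
\alpha_2=\frac{z\,dz+c\,d\tau}\tau=\frac1u\frac{dz}z+c\,\frac{d\tau}\tau .
\]
Modulo $\Omega^1(-C)$, and using \eqref{id2} in the second line,
\begin{align*}
\alpha_2&\equiv-\frac\zeta\sigma+(\nu-2c)\zeta+(1+c)\frac{d\sigma}\sigma+\big(2b-\nu+c(2+\nu)\big)d\sigma\\
&=-\frac{dx}{3t}+(1+c)\Big(\frac{d\sigma}\sigma-\frac{21}8\zeta\Big).
\end{align*}
From $w=x\sigma y^{-5}$ we get
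\[
\frac{dw}w=\frac{d\sigma}\sigma-\frac{21}8\zeta-\frac{45}8\,\frac\zeta{x^3-1}.
\]
Therefore
\[
\alpha_2-\frac{45(1+c)}8\,\frac\zeta{x^3-1}\equiv-\frac{dx}{3t}+(1+c)\frac{dw}w\pmod{\Omega^1(-C)} .
\]
The right side is a section of $\Omega^1(C)$ over $Y_0$. By $(*)$ with $k=0$, we obtain a $G$-invariant global section of $\Omega^1(C)/\Omega^1(-C)$. By \eqref{vanish} it lifts to the required form $\gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By (b), a 2-form on $Y\setminus C$ is either holomorphic on $Y$ or has pole order $2$ or $4$ along $C$. In each case its leading term is unique up to a scalar. By Lemma \ref{forms}, $d\gamma_1$ and $d\gamma_2$ have pole orders $4$ and $2$. Hence
\begin{equation}\label{polar}
\bbO^2=\C\,d\gamma_1\oplus\C\,d\gamma_2\oplus\Gamma(Y,\Omega^2),
\end{equation}
and $p_g=2$. The forms $\gamma_1,\gamma_2$ are independent modulo $\bO^1$, and $q\le p_g$ by \cite{SS}. So $q=2$.

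\emph{The invariant $g^{(1,1)}$ vanishes.} On $Y_\infty$ we have
\[
\tau^4\,\gamma_1\wedge\gamma_2\equiv(1+c)z^2\,dz\wedge d\tau\pmod{(z^3,\tau)} .
\]
So $\gamma_1\wedge\gamma_2$ has pole order $4$, and
\begin{equation}\label{top}
\bbO^2=\C\,\gamma_1\wedge\gamma_2+\Gamma(Y,\Omega^2(2C)).
\end{equation}
As a section of $\Omega^1(3C)$, the form $\gamma_1$ vanishes only at $z=\tau=0$. Since $a\ne0$, its coefficients generate the maximal ideal $\mathscr I$ of that point on the smooth cover. We obtain the exact Koszul sequence
\[
0\longrightarrow\OO(-3C)\xrightarrow{\ \gamma_1\ }\Omega^1\xrightarrow{\ \gamma_1\wedge\ }\mathscr I\,\Omega^2(3C)\longrightarrow0 .
\]
By (a) and (P8), $H^1(Y,\OO(-3C))\cong H^1(L_3)$ is one-dimensional. Let $\lambda$ be a generator. Consider the composite
\[
\OO(-3C)\xrightarrow{\ \gamma_1\ }\Omega^1\xrightarrow{\ \wedge\gamma_2\ }\Omega^2(C)\longrightarrow K_0 .
\]
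It sends $\lambda$ to its Serre pairing with the leading term of $\gamma_1\wedge\gamma_2$, and this is nonzero. Hence $H^1(\OO(-3C))\to H^1(\Omega^1)$ is injective, and
\[
\gamma_1\wedge\Gamma(Y,\Omega^1)=\Gamma(Y,\mathscr I\,\Omega^2(3C))\supset\Gamma(Y,\Omega^2(2C)).
\]
With \eqref{top} this gives $\bbO^2=\gamma_1\wedge\bbO^1$. So $g^{(1,1)}=0$.

\emph{Every 2-form is exact.} By \eqref{polar} we need only consider $\Gamma(Y,\Omega^2)$. The sequence
\[
0\longrightarrow\OO(-2C)\xrightarrow{\ d\ }\Omega^1(-C)\xrightarrow{\ d\ }\Omega^2\longrightarrow0
\]
is exact at the points of $C$, by integration in the normal direction. So it suffices to show that $d$ is injective on $H^1(\OO(-2C))$. This space is spanned by the image of $\lambda$, because $H^1(L_2)=0$.

The class $d\lambda\wedge\gamma_1$ lies in $H^1(\Omega^2(C))$. Its image in $H^1(K_0)$ is $\pm3$ times the Serre pairing of $\lambda$ with the leading term of $\gamma_1$, so the class is nonzero. It stays nonzero in $H^1(\Omega^2(2C))$, because $d\gamma_2$ lifts a generator of $H^0(K_{-1})$. Since $\gamma_1\wedge\Omega^1(-C)\subset\Omega^2(2C)$, we conclude that $d\lambda\ne0$ in $H^1(\Omega^1(-C))$.
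\end{proof}

\section{\textbf{The classical complex Plateau problem}}

We return to the $CR$ manifold $X$ and its filling $V$.

\begin{proof}[Proof of Theorem A]
By Lemma \ref{local}, $e^{(1,1)}(X)$ is the sum of the local invariants of the singular points of $\tV$. By Theorem \ref{surface}, each of them is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{local} and (P2),
\[
\gn(X)+\dim H^{0,1}_{KR}(X)=\sum_p\Big(\gn(p)+\dim H^2_{\{p\}}(\tV,\OO)\Big),
\]
where $p$ runs over the singular points. Each term is at least $1$ by Theorem \ref{higher}. This gives the bound and the equivalence of (1) and (2). Condition (3) says that $e^{(n)}(X)=0$, so it is equivalent to (1) by Lemma \ref{local} and Theorem \ref{higher}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Cases (1) and (2) are contained in Theorems \ref{surface} and \ref{higher}. The examples are those of Theorems \ref{example} and \ref{cone}.
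\end{proof}

\begin{proof}[Proof of Theorem D]
Embed the germ of Theorem \ref{example} in some $\C^N$. Let $V$ be its intersection with a small ball $D$ centered at $0$, and let $X$ be the boundary of $V$. Then $g^{(1,1)}(X)=0$ by Lemma \ref{local}.

Consider the complex of coherent sheaves on $V$ whose sections are the forms holomorphic off $0$. It is exact in degree $2$ because $\bbO^2=d\bbO^1$. It is exact in degree $1$ because the link is a rational homology sphere and $V$ is normal. So it resolves the constant sheaf $\C$. Since $V$ is Stein and contractible, (P3) gives $H^k_h(X)=H^k(V,\C)=0$ for $k=1,2$.
\end{proof}

The bounds on the number of singular points in Theorems A and B are attained when all singular points are ordinary double points. In the next two situations the original invariant is enough.

\begin{corollary}
Let $\dim X=3$, and suppose that every singular point of $\tV$ has $q\le1$. Then $\tV$ is smooth if and only if $g^{(1,1)}(X)=0$.
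\end{corollary}

\begin{corollary}\label{depth}
Let $\dim X=2n-1\ge5$, and suppose that $H^{0,1}_{KR}(X)=0$, as happens when $\tV$ is Cohen--Macaulay. Then $\tV$ is smooth if and only if $\gn(X)=0$.
\end{corollary}

The first follows from Lemma \ref{local} and Theorem \ref{surface}, and the second from Theorem B. By Theorem D and Theorem \ref{cone}, neither holds without its extra hypothesis.

\begin{remark}\label{earlier}
The earlier criteria for Calabi--Yau $X$ are special cases of Theorems A and B.

Let $n=2$, with $X$ Calabi--Yau and $H^2_h(X)=0$. By \cite{LY}, each singular point of $\tV$ is quasi-homogeneous and its link is a rational homology sphere. Let $\xi$ be the Euler field. As in the proof of \cite[Theorem 3.12]{DY}, Cartan's formula shows that $\bbO^1$ is generated by $dR$ and $i_\xi\bbO^2$. Two elements of $i_\xi\bbO^2$ have wedge product zero. Hence $e^{(1,1)}(X)=g^{(1,1)}(X)$, and Theorem A gives the theorem of Du and Yau.

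Let $n\ge3$, with $X$ Calabi--Yau and $\gn(X)=0$. Then $\tV$ has invertible canonical sheaf, and by (P6) its $n$-forms extend to a resolution. So its singularities are canonical, and hence Cohen--Macaulay \cite{El}. Corollary \ref{depth} now gives \cite[Theorem A]{dF}.
\end{remark}

\end{document}
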